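\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\var}{var}

\title[Log-concavity of Bernoulli convolutions]{Log-concavity of Bernoulli convolutions and convexity of the Kempton--Persson maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1/2<\lambda<1$, let $\nu_\lambda$ be the law of $\sum_{n\ge1}\omega_n\lambda^n$, where the $\omega_n$ are independent fair bits. Wintner's formula shows that $\nu_\lambda$ is log-concave when $\lambda=2^{-1/k}$. Kempton and Persson introduced a tent-like map preserving $\nu_\lambda$ and found numerical evidence that it is piecewise convex for certain $\lambda$. Their work left open whether this happens for a set of parameters of positive measure. We prove that it does. For all $\lambda\in(1-\varepsilon,1)$ outside a set of measure at most $\varepsilon^{c/\varepsilon}$, the map is piecewise convex and $\nu_\lambda$ has a strictly log-concave density. We also show that either property holds on some interval of parameters if and only if power Fourier decay does.
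\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A probability density $f$ on $\R$ is \emph{unimodal} if it is nondecreasing to the left of some point and nonincreasing to the right of it. It is \emph{log-concave} if $\log f$ is concave, which is a stronger condition. We use the same words for the measure with density $f$. These properties are hard to detect for infinite convolutions of discrete laws, since no partial convolution has a density.

The classical example is the \emph{Bernoulli convolution} $\nu_\lambda$, $0<\lambda<1$. It is the law of
$$
X=\sum_{n\ge1}\omega_n\lambda^n,
$$
where the $\omega_n$ are independent and uniform on $\{0,1\}$. Wintner~\cite{Win35} observed that for $\lambda=2^{-1/k}$ it is a convolution of $k$ uniform laws, and such a convolution is log-concave. Erd\H{o}s~\cite{Erd39} showed that $\nu_\lambda$ is singular when $1/\lambda\in(1,2)$ is a Pisot number.

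Most later work concerns the regularity of $\nu_\lambda$; see~\cite{PSS00} for a survey. We say that $\nu_\lambda$ has \emph{power decay} if $\widehat\nu_\lambda(\xi)=\E e^{2\pi i\xi X}$ is $O(|\xi|^{-a})$ for some $a>0$. The argument of Erd\H{o}s~\cite{Erd40} and Kahane~\cite{Kah71} gives power decay for all $\lambda\in(0,1)$ outside a set of Hausdorff dimension zero; see also~\cite{Shm14}. Solomyak~\cite{Sol95} proved absolute continuity for almost every $\lambda\in(1/2,1)$. Shmerkin~\cite{Shm14}, using work of Hochman~\cite{Hoc14}, showed that the exceptions have dimension zero. Explicit absolutely continuous examples were found by Garsia~\cite{Gar62} and Varj\'u~\cite{Var19}. Recently, Kittle and Kogler~\cite{KK26} gave explicit examples with continuous densities, and singular examples beyond the Pisot case were announced in~\cite{Ope26}. These results do not determine the shape of the density. We know of no earlier proof of unimodality for any parameter other than Wintner's.

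We study this shape together with a dynamical version of the question. For $1/2<\lambda<1$, the support of $\nu_\lambda$ is $[0,b]$, where $b=\lambda/(1-\lambda)$. The distribution function $F$ is a homeomorphism from $[0,b]$ onto $[0,1]$. Kempton and Persson~\cite{KP15} considered the map
$$
T_\lambda(x)=
\begin{cases}
F^{-1}(2F(x)),&0\le x\le b/2,\\
F^{-1}(2-2F(x)),&b/2\le x\le b,
\end{cases}
$$
rescaled to the unit interval. It preserves $\nu_\lambda$, and it is called \emph{piecewise convex} if both of its branches are convex. They proved that if $T_\lambda$ is piecewise convex for all $\lambda$ in an open interval, then $\nu_\lambda$ has a bounded density for all $\lambda$ in that interval. They also gave numerical evidence for piecewise convexity. Their work leaves the following problem open.

\begin{problem}\label{prob}
Is $T_\lambda$ piecewise convex for all $\lambda$ in
\begin{enumerate}
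\item[\rm(i)] a set of positive Lebesgue measure?
\item[\rm(ii)] an interval?
\end{enumerate}
\end{problem}

We settle part (i) and prove log-concavity at the same time. Let $\G$ be the set of $\lambda\in(1/2,1)$ such that $T_\lambda$ is piecewise convex and $\nu_\lambda$ has a density $f\in C^3(\R)$ with
$$
f>0\quad\text{and}\quad(\log f)''<0\qquad\text{on }(0,b).
$$

\begin{theorem}\label{thm:main}
There are constants $c,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every $\lambda\in(1-\varepsilon,1)$ outside a set of Lebesgue measure at most $\varepsilon^{c/\varepsilon}$ belongs to $\G$.
\end{theorem}

The next result extends Wintner's examples to the roots of nearly every number.

\begin{theorem}\label{thm:roots}
If $0<\alpha<1$ and $\nu_\alpha$ has power decay, then $\alpha^{1/k}\in\G$ for all sufficiently large integers $k$.
\end{theorem}

This applies to all $\alpha$ outside a set of dimension zero. It also gives explicit parameters, because power decay holds for $\alpha=1/2$ and, by Dai, Feng and Wang~\cite{DFW07}, for the examples of Garsia.

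We do not settle part (ii) of Problem~\ref{prob}. We show instead that it is equivalent to a question about Fourier decay.

\begin{theorem}\label{thm:interval}
The following are equivalent, where an interval means a nonempty open subinterval of $(1/2,1)$.
\begin{enumerate}
\item[\rm(a)] $T_\lambda$ is piecewise convex for all $\lambda$ in some interval.
\item[\rm(b)] $\nu_\lambda$ is unimodal for all $\lambda$ in some interval.
\item[\rm(c)] $\nu_\lambda$ has power decay for all $\lambda$ in some interval.
\item[\rm(d)] $\G$ contains $(1-\varepsilon,1)$ for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Power decay fails when $1/\lambda$ is a Salem number~\cite[Section~5]{PSS00}. A positive answer to part (ii) would therefore show that Salem numbers do not accumulate at $1$, which is an open case of Lehmer's problem. The same would follow if the exceptional set in Theorem~\ref{thm:main} had measure zero, since log-concavity passes to weak limits.

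Here is the plan. Section~\ref{sec:prelim} introduces the exponential tilts of $\nu_\lambda$ and a condition on their Fourier transforms, which we call admissibility. Section~\ref{sec:logconcave} proves log-concavity for admissible $\lambda$ near $1$. It uses the saddle point method~\cite{Dan54}, which Odlyzko and Richmond~\cite{OR85} applied to the log-concavity of convolution powers. Section~\ref{sec:convex} proves piecewise convexity. The saddle point asymptotics do not decide the sign of $T_\lambda''$ near $0$, and there we combine them with self-similarity. Section~\ref{sec:admissible} produces admissible parameters, mainly by a quantitative form of the Erd\H{o}s--Kahane argument. Section~\ref{sec:proofs} deduces the three theorems, using one lemma proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
The variable $X$ has the same law as $b-X$ and as $\lambda(\omega_0+X)$, where $\omega_0$ is a further independent bit. Hence, for all real $y$,
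\begin{equation}\label{eq:self}
F(b-y)=1-F(y),\qquad 2F(\lambda y)=F(y)+F(y-1).
\end{equation}
In particular $T_\lambda(b-x)=T_\lambda(x)$, so it is enough to study $T=T_\lambda$ on $[0,b/2]$.

In Sections~\ref{sec:prelim}--\ref{sec:admissible} we write
$$
\lambda=e^{-1/N},\qquad N\ge4,
$$
where $N$ is real. The positive constants $c,C$, and those implied by $O$ and $\asymp$, are absolute unless a subscript shows a dependence. They may change from line to line.

For $t\ge0$, let $\E_t$ denote expectation under the probability measure with density $e^{-tX}/\E e^{-tX}$. Under this measure the bits remain independent, and $\omega_n=1$ with probability $p(t\lambda^n)$, where
$$
p(u)=\frac1{1+e^u}.
$$
Put $v=p(1-p)$, so that $p/2\le v\le p$ on $[0,\infty)$. A bit with mean $p(u)$ has variance $v(u)$, third central moment $v(u)(1-2p(u))=-v'(u)$, and fourth central moment at most $v(u)$. The mean, variance and third central moment of $X$ under $\E_t$ are therefore
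\begin{equation}\label{eq:moments}
\mu_t=\sum_{n\ge1}\lambda^np(t\lambda^n),\qquad
\sigma_t^2=\sum_{n\ge1}\lambda^{2n}v(t\lambda^n),\qquad
\kappa_t=-\sum_{n\ge1}\lambda^{3n}v'(t\lambda^n).
\end{equation}
The map $t\mapsto\mu_t$ is a decreasing bijection from $[0,\infty)$ onto $(0,b/2]$.

Let $j$ be the least nonnegative integer with $t\lambda^j\le1$, and put $\ell=\ell(t)=\lambda^j$. Then $t\ell\le1$ for all $t$, and $t\ell>1/2$ for $t\ge1$.

\begin{lemma}\label{lem:moments}
For all $t\ge0$, we have
$$
\mu_t\asymp N\ell,\qquad \sigma_t^2\asymp N\ell^2,\qquad
|\kappa_t|\le CN\ell^3,\qquad
\sum_{n\ge1}\lambda^{4n}v(t\lambda^n)\le CN\ell^4.
$$
\end{lemma}
\begin{proof}
It is enough to show that $\sum_n\lambda^{an}p(t\lambda^n)\asymp N\ell^a$ for $a=1,2,3,4$. For $n>j$ we have $p(1)\le p(t\lambda^n)\le1/2$, and
$$
\sum_{n>j}\lambda^{an}=\frac{\ell^a}{e^{a/N}-1}\asymp N\ell^a.
$$
For $1\le n\le j$, write $\lambda^n=\ell u$ with $u=e^{(j-n)/N}$. The $n$th term is at most $\ell^au^ae^{-u/2}\le C\ell^a/u$. These terms sum to at most $CN\ell^a$.
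\end{proof}

Let $\|u\|$ be the distance from $u$ to the nearest integer, and define
$$
S(\xi)=\sum_{n\ge1}\|\xi\lambda^n\|^2.
$$
The tilted Fourier transform is
\begin{equation}\label{eq:product}
\psi_t(\xi)=\psi_{\lambda,t}(\xi)=\E_te^{2\pi i\xi X}
=\prod_{n\ge1}\Bigl(1-p(t\lambda^n)+p(t\lambda^n)e^{2\pi i\xi\lambda^n}\Bigr).
\end{equation}
The squared modulus of the $n$th factor is $1-4v(t\lambda^n)\sin^2(\pi\xi\lambda^n)$. Since $|\sin\pi u|\ge2\|u\|$ and $v>1/8$ on $[0,1]$, we get
\begin{equation}\label{eq:psiS}
|\psi_t(\xi)|\le e^{-S(\xi)}\qquad\text{for }0\le t\le1.
\end{equation}

\begin{lemma}\label{lem:S}
We have $S(\xi)\ge\frac N{64}\min\{1,\xi^2\}$ for all real $\xi$, and $S(\xi)\ge\frac N{64}\log\frac N4$ for $\xi\ge N/4$.
\end{lemma}
\begin{proof}
If $0<x<y<\xi$, then at least $N\log(y/x)-1$ of the numbers $\xi\lambda^n$, $n\ge1$, lie in $[x,y]$. In particular, at least $N\log2-1\ge N/4$ powers $\lambda^n$ lie in $[1/4,1/2]$. For $|\xi|\le1$, each of them contributes at least $\xi^2/16$ to $S(\xi)$.

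Now let $\xi\ge1$, and let $a$ be an integer with $1\le a\le\min\{\xi,N/4\}$. The interval $[a-3/4,a-1/4]$ contains at least $N/(2a)-1\ge N/(4a)$ of the numbers $\xi\lambda^n$, and each contributes at least $1/16$. Summing over $a$ gives the remaining assertions, since $S$ is even.
\end{proof}

We call $\lambda$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
|\psi_t(\xi)|\le\xi^{-6}\qquad\text{for all }0\le t\le1\text{ and }\xi\ge1.
\end{equation}
This condition on small tilts controls all tilts.

\begin{lemma}\label{lem:envelope}
Let $\lambda$ be admissible, let $t\ge0$, and put $\eta=\ell|\xi|$. Then
$$
|\psi_t(\xi)|\le
\begin{cases}
e^{-N\eta^2/64},&\eta\le1,\\
e^{-N/384}\eta^{-5},&\eta\ge1.
\end{cases}
$$
In particular, $\nu_\lambda$ has a density $f\in C^3(\R)$.
\end{lemma}
\begin{proof}
Dropping the first $j$ factors in~\eqref{eq:product} gives $|\psi_t(\xi)|\le|\psi_{t\ell}(\eta)|$, where $t\ell\le1$. The first bound follows from~\eqref{eq:psiS} and Lemma~\ref{lem:S}. For $\eta\ge1$ we have the two bounds $e^{-N/64}$ and $\eta^{-6}$, and we take their geometric mean with weights $1/6$ and $5/6$. The case $t=0$ shows that $(1+|\xi|^3)\widehat\nu_\lambda(\xi)$ is integrable.
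\end{proof}

The next two sections prove the following criterion.

\begin{theorem}\label{thm:criterion}
There is an absolute constant $N_0$ such that every admissible $\lambda=e^{-1/N}$ with $N\ge N_0$ belongs to $\G$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:criterion}: log-concavity}\label{sec:logconcave}
In this section and the next, $\lambda$ is admissible and $N$ is sufficiently large. We express the derivatives of the tilted density as Fourier integrals, and we estimate a main term and a tail. All estimates in this section are uniform in $t\ge0$.

\subsection{Fourier integral representation}
Write $\mu,\sigma,\kappa$ for the quantities in~\eqref{eq:moments}, and put $\gamma=\kappa/\sigma^3$. Lemma~\ref{lem:moments} gives $\gamma=O(N^{-1/2})$. Under $\E_t$, the variable $Y=(X-\mu)/\sigma$ has density
\begin{equation}\label{eq:g}
g(z)=\frac{\sigma e^{-t(\mu+\sigma z)}f(\mu+\sigma z)}{\E e^{-tX}}.
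\end{equation}
Let $\chi(u)=\E_te^{iuY}$, so that $|\chi(u)|=|\psi_t(u/(2\pi\sigma))|$. By Lemma~\ref{lem:envelope} and Fourier inversion,
\begin{equation}\label{eq:inversion}
g^{(a)}(0)=\frac1{2\pi}\int_\R(-iu)^a\chi(u)\,du,\qquad a=0,1,2,3.
\end{equation}
We split this integral at $|u|=N^{1/8}$.

\subsection{An expansion of the main term}
\begin{lemma}\label{lem:mainterm}
For $|u|\le N^{1/8}$, we have
$$
\chi(u)=e^{-u^2/2}\left(1-\frac{i\gamma u^3}6+O\Bigl(\frac{u^4+u^6}N\Bigr)\right).
$$
\end{lemma}
\begin{proof}
Write $Y=\sum_nY_n$, where $Y_n=\lambda^n(\omega_n-p(t\lambda^n))/\sigma$. Lemma~\ref{lem:moments} gives $\sum_n\E_tY_n^4=O(1/N)$. For $d_n=\E_te^{iuY_n}-1$, Taylor's formula gives
$$
d_n=-\frac{u^2}2\E_tY_n^2-\frac{iu^3}6\E_tY_n^3+O(u^4\E_tY_n^4),\qquad
|d_n|^2\le\frac{u^4}4(\E_tY_n^2)^2\le\frac{u^4}4\E_tY_n^4.
$$
Thus $\sum_n|d_n|^2=O(u^4/N)$, and in particular every $|d_n|$ is at most $1/2$. Summing $\log(1+d_n)=d_n+O(|d_n|^2)$, we find
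$$
\chi(u)=\exp\left(-\frac{u^2}2-\frac{i\gamma u^3}6+O\Bigl(\frac{u^4}N\Bigr)\right).
$$
The last two terms in the exponent are bounded, and expanding their exponential proves the lemma.
\end{proof}

\subsection{An upper bound for the tail}
\begin{lemma}\label{lem:tail}
We have $\int_{|u|>N^{1/8}}|u|^3|\chi(u)|\,du=O(1/N)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:envelope} with $\eta=\ell|u|/(2\pi\sigma)\asymp|u|/\sqrt N$. The integral is at most
$$
\int_{|u|>N^{1/8}}|u|^3e^{-cu^2}\,du+CN^2e^{-N/384}\int_1^\infty\eta^{-2}\,d\eta,
$$
and both terms are $O(1/N)$.
\end{proof}

\subsection{Completion of the proof of log-concavity}
\begin{proposition}\label{prop:score}
The density $f$ is positive on $(0,b)$. Let $s=f'/f$. At $x=\mu_t$ we have
\begin{equation}\label{eq:score}
s(x)=t+O\Bigl(\frac1{N\ell}\Bigr),\qquad
s'(x)=-\frac{1+O(1/N)}{\sigma^2},\qquad
s''(x)=\frac{\gamma+O(1/N)}{\sigma^3}.
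\end{equation}
Consequently, $(\log f)''<0$ on $(0,b)$.
\end{proposition}
\begin{proof}
Insert Lemmas~\ref{lem:mainterm} and~\ref{lem:tail} into~\eqref{eq:inversion}, and extend the Gaussian integrals to $\R$. Using the Gaussian moments $1,3,15$ of orders $2,4,6$, we obtain
$$
\sqrt{2\pi}\,\bigl(g(0),g'(0),g''(0),g'''(0)\bigr)
=\Bigl(1,-\frac\gamma2,-1,\frac{5\gamma}2\Bigr)+O(1/N).
$$
Hence $g(0)>0$. Since $\gamma^2=O(1/N)$, at $z=0$ we have
\begin{gather*}
(\log g)'=O(N^{-1/2}),\qquad(\log g)''=-1+O(1/N),\\
(\log g)'''=\frac{g'''}g-\frac{3g'g''}{g^2}+\frac{2(g')^3}{g^3}=\gamma+O(1/N).
\end{gather*}
By~\eqref{eq:g}, these three numbers equal $\sigma(s(x)-t)$, $\sigma^2s'(x)$ and $\sigma^3s''(x)$. This proves~\eqref{eq:score}. Every point of $(0,b/2]$ has the form $\mu_t$, and the symmetry $f(b-x)=f(x)$ covers the rest of $(0,b)$.
\end{proof}

Symmetry also gives $s(b/2)=0$. Thus $s>0$ on $(0,b/2)$ and $s<0$ on $(b/2,b)$.

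\section{Proof of Theorem~\ref{thm:criterion}: piecewise convexity}\label{sec:convex}
We work with the Mills ratio $M=F/f$ on $(0,b)$, which satisfies
\begin{equation}\label{eq:Mprime}
M'=1-sM.
\end{equation}
On $(0,b/2)$ the map $T$ is twice continuously differentiable. Logarithmic differentiation of $F(T(x))=2F(x)$ gives $T'(x)=M(T(x))/M(x)$, and hence
\begin{equation}\label{eq:Tsecond}
T''(x)=\frac{M(T(x))}{M(x)^2}\bigl(M'(T(x))-M'(x)\bigr).
\end{equation}
We first estimate $r=1/s$, then transfer the estimates to $M$, and finally treat two ranges of $x$.

\subsection{Estimates for $r=1/s$}
By Lemma~\ref{lem:moments}, we may fix an absolute constant $\delta_0>0$ with $\delta_0N\le\mu_1<b/2$.

\begin{lemma}\label{lem:r}
The following estimates hold.
\begin{enumerate}
\item[\rm(i)] For $0<x\le\delta_0N$, we have $r\asymp x/N$, $r'\asymp1/N$ and $|r''|\le C/(Nx)$.
\item[\rm(ii)] Let $0<\delta\le\delta_0$, and let $N$ be large in terms of $\delta$. Then $r''\ge c_\delta N^{-2}$ on $[\delta N,b/2)$.
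\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=\mu_t$, and note that
$$
r'=-\frac{s'}{s^2},\qquad r''=\frac{2(s')^2-ss''}{s^3}.
$$
In case (i) we have $t\ge1$, so $1/t\asymp\ell\asymp x/N$. Then~\eqref{eq:score} and Lemma~\ref{lem:moments} give $s\asymp N/x$, $-s'\asymp N/x^2$ and $|s''|\le CN/x^3$. This proves (i).

In case (ii), Lemma~\ref{lem:moments} gives $c\delta\le\ell\le1$. Hence $t\le C/\delta$, $\sigma^2\asymp_\delta N$, $\kappa=O(N)$ and $0<s\le C_\delta$. By~\eqref{eq:score},
\begin{equation}\label{eq:numerator}
2(s')^2-ss''=\sigma^{-6}\bigl(2\sigma^2-t\kappa+O_\delta(\sqrt N)\bigr).
\end{equation}
Put $\Phi(a)=a\frac{d}{da}\bigl(a^2v(ta)\bigr)$. By~\eqref{eq:moments}, we have $2\sigma^2-t\kappa=\sum_{n\ge1}\Phi(e^{-n/N})$. The total variation of $\Phi$ on $[0,1]$ is $O_\delta(1)$, so comparison with an integral gives
$$
2\sigma^2-t\kappa=N\int_0^1\Phi(a)\,\frac{da}a+O_\delta(1)=Nv(t)+O_\delta(1).
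$$
Since $v(t)\ge c_\delta$, the expression in~\eqref{eq:numerator} is at least $c_\delta N^{-2}$ for large $N$. Dividing by $s^3$ proves (ii).
\end{proof}

\subsection{Estimates for the Mills ratio}
\begin{lemma}\label{lem:M}
The following estimates hold.
\begin{enumerate}
\item[\rm(i)] For $0<x\le\delta_0N$, we have $M\asymp x/N$, $M'\asymp1/N$ and $|M''|\le C/(N^2M)$.
\item[\rm(ii)] Let $0<\delta\le\delta_0$, and let $N$ be large in terms of $\delta$. Then $M''>0$ on $[\delta N,b/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $(0,b/2)$, put $A=fr-F$ and $B=Fr'-A$. Since $f'r=f$, we have $A'=fr'$ and $B'=Fr''$. By Lemma~\ref{lem:r}(i), both $A$ and $B$ tend to $0$ at $0$. From~\eqref{eq:Mprime} and its derivative $M''=-s'M-sM'$, we obtain
\begin{equation}\label{eq:AB}
frM'=A=\int_0^xfr',\qquad fr^2M''=B=\int_0^xFr''.
\end{equation}

Let $x\le\delta_0N$. The first identity and Lemma~\ref{lem:r}(i) give $A\asymp F/N$. Therefore $fr=F+A\asymp F$, so that $M\asymp r\asymp x/N$ and $M'\asymp1/N$. It follows that $F|r''|=fM|r''|\le Cf/N^2$, and integration gives
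\begin{equation}\label{eq:Bbound}
|B|\le CF/N^2\qquad\text{on }(0,\delta_0N].
\end{equation}
Since $fr^2\asymp FM$, this proves (i).

For (ii), put $x_0=\delta N/2$ and apply Lemma~\ref{lem:r}(ii) with $\delta/2$. For $\delta N\le x<b/2$, the bound~\eqref{eq:Bbound} yields
$$
B(x)=B(x_0)+\int_{x_0}^xFr''\ge\frac{F(x_0)}{N^2}\,(c_\delta N-C).
$$
This is positive for large $N$, and so is $M''(x)$ by~\eqref{eq:AB}.
\end{proof}

\subsection{Convexity near the endpoint}
Lemma~\ref{lem:M}(i) does not give the sign of $M''$, so~\eqref{eq:Tsecond} is not enough for small $x$. Self-similarity gives another formula for $T''$, in which the leading term is a square.

\begin{proposition}\label{prop:edge}
There is an absolute constant $\delta\in(0,\delta_0/4]$ such that $T''\ge0$ on $(0,\delta N]$.
\end{proposition}
\begin{proof}
Let $\delta\le\delta_0/4$ and put $G(y)=T(\lambda y)$. Since $\lambda>1/2$, it suffices to prove $G''(y)\ge0$ for $0<y\le2\delta N$. By~\eqref{eq:self},
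\begin{equation}\label{eq:G}
F(G(y))=F(y)+F(y-1).
\end{equation}
Thus $G(y)=y$ for $y\le1$, and we may assume $y>1$. Set
$$
z=y-1,\qquad w=G(y),\qquad q=\frac{F(z)}{F(w)}\in\Bigl(0,\frac12\Bigr].
$$
Let $h=1/M=(\log F)'$ and $R=1-M'$, and denote values of $h,M,R$ by subscripts. By Lemma~\ref{lem:M}(i), we have $\int_y^{2y}h\ge cN>\log2$. As $F(y)<F(w)\le2F(y)$, it follows that $y<w<2y\le\delta_0N$. Hence Lemma~\ref{lem:M}(i) applies throughout $[z,w]$.

We have $f=Fh$ and, by~\eqref{eq:Mprime}, $f'=FRh^2$. Differentiating~\eqref{eq:G} once and dividing by $F(w)$ gives $h_wG'=(1-q)h_y+qh_z$. Differentiating~\eqref{eq:G} twice and dividing by $F(w)$ then gives
\begin{align}
h_wG''&=(1-q)R_yh_y^2+qR_zh_z^2-R_w\bigl((1-q)h_y+qh_z\bigr)^2\notag\\
&=R_wq(1-q)(h_z-h_y)^2+(1-q)(R_y-R_w)h_y^2+q(R_z-R_w)h_z^2.\label{eq:square}
\end{align}

\begin{claim}\label{cl:three}
We have
$$
h_z-h_y\ge\frac{c\,h_z}y,\qquad|R_y-R_w|\le\frac{Cq}{N^2},\qquad|R_z-R_y|\le\frac C{Ny}.
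$$
\end{claim}
The claim shows in particular that $h_y\le h_z$. Also $R_w\ge1/2$ for large $N$. Hence~\eqref{eq:square} gives
$$
h_wG''\ge\frac{qh_z^2}{y^2}\left(c-C\,\frac yN-C\,\frac{y^2}{N^2}\right).
$$
The constants here do not depend on $\delta$. Since $y/N\le2\delta$, the right-hand side is positive when $\delta$ is a sufficiently small absolute constant.

\smallskip
\noindent\textbf{Proof of Claim~\ref{cl:three}.}
We use Lemma~\ref{lem:M}(i) for each bound. Since $y-z=1$, we have $M_y-M_z\ge c/N$, and so
$$
h_z-h_y=h_z\,\frac{M_y-M_z}{M_y}\ge\frac{c\,h_z}y.
$$
Next,
$$
|R_y-R_w|\le\int_y^w|M''|\le\frac C{N^2}\int_y^wh=\frac C{N^2}\log\frac1{1-q}\le\frac{2Cq}{N^2}.
$$
If $y\ge2$, then $|M''|\le C/(Ny)$ on $[z,y]$, which gives the third bound. If $1<y<2$, the third bound follows from $|M'|\le C/N$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:criterion}}
Fix $\delta$ as in Proposition~\ref{prop:edge}, and take $N$ large enough for Lemma~\ref{lem:M}(ii). Let $\delta N\le x<b/2$, and note that $T(x)>x$. If $T(x)<b/2$, then $M'(T(x))>M'(x)$ by Lemma~\ref{lem:M}(ii). If $T(x)\ge b/2$, then $s(T(x))\le0<s(x)$, and~\eqref{eq:Mprime} gives $M'(T(x))\ge1>M'(x)$. In both cases $T''(x)>0$ by~\eqref{eq:Tsecond}.

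Together with Proposition~\ref{prop:edge}, this gives $T''\ge0$ on $(0,b/2)$. By continuity and symmetry, $T$ is piecewise convex. Lemma~\ref{lem:envelope} and Proposition~\ref{prop:score} supply the required properties of $f$, so $\lambda\in\G$.\qed

\section{Admissible parameters}\label{sec:admissible}
\subsection{An upper bound for the exceptional set}
Lemma~\ref{lem:S} shows that admissibility can fail only at very large frequencies. We handle those frequencies by the counting argument of Erd\H{o}s~\cite{Erd40} and Kahane~\cite{Kah71}.

\begin{proposition}\label{prop:measure}
For every sufficiently large integer $k$, the inadmissible parameters $\lambda=e^{-1/N}$ with $k\le N<k+1$ lie in a set of measure at most $k^{-ck}$.
\end{proposition}
\begin{proof}
Let $\lambda$ be such a parameter, and put $\theta=\lambda^{-k}=e^{k/N}\in[2,e]$. By~\eqref{eq:psiS}, there is $\xi\ge1$ with $S(\xi)<6\log\xi$. The first bound in Lemma~\ref{lem:S} gives $\xi>e^{N/384}\ge N/4$. The second bound then gives
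\begin{equation}\label{eq:mlarge}
m:=\lfloor\log\xi\rfloor\ge\frac k{384}\log\frac k4-1.
\end{equation}

Exactly $k$ of the numbers $\xi\lambda^n$ lie in $[1,\theta)$. As $\eta$ runs over these numbers and $0\le i<m$, the products $\eta\theta^i$ are distinct and smaller than $e^m\le\xi$. Each has the form $\xi\lambda^n$ with $n\ge1$. Since $S(\xi)<12m$, some $\eta\in[1,3)$ satisfies
\begin{equation}\label{eq:resonance}
\sum_{i=0}^{m-1}\|\eta\theta^i\|^2\le\frac{12m}k.
\end{equation}

\begin{claim}\label{cl:EK}
Let $k$ be sufficiently large and $m\ge3$. The numbers $\theta\in[2,3]$ that satisfy~\eqref{eq:resonance} for some $\eta\in[1,3)$ are covered by intervals of total length at most $864\,(3/5)^m$.
\end{claim}
The proposition follows by summing over the integers $m$ allowed by~\eqref{eq:mlarge}, because $\theta\mapsto\theta^{-1/k}$ is $1$-Lipschitz on $[2,3]$.

\smallskip
\noindent\textbf{Proof of Claim~\ref{cl:EK}.}
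Write $\eta\theta^i=a_i+e_i$ with $a_i\in\mathbb Z$ and $|e_i|\le1/2$. Then $a_i\ge2^i$, $a_0\le3$ and $a_1\le9$. Since $a_{i+1}-\theta a_i=\theta e_i-e_{i+1}$, we have
\begin{equation}\label{eq:ratio}
\left|\frac{a_{i+1}}{a_i}-\theta\right|\le\frac2{a_i},
\end{equation}
and in particular $a_{i+1}/a_i\le5$. For $0\le i\le m-3$, put $E_i=\max\{|e_i|,|e_{i+1}|,|e_{i+2}|\}$. Then
$$
\left|a_{i+2}-\frac{a_{i+1}^2}{a_i}\right|
=\left|\theta e_{i+1}-e_{i+2}-\frac{a_{i+1}}{a_i}(\theta e_i-e_{i+1})\right|\le24E_i.
$$
Given $a_i$ and $a_{i+1}$, there are thus at most $25$ choices for $a_{i+2}$, and at most one if $E_i<1/50$.

By~\eqref{eq:resonance}, at most $\beta m$ indices have $E_i\ge1/50$, where $\beta=90000/k$. Choosing these indices first, we see that the number of possible sequences $(a_0,\ldots,a_{m-1})$ is at most
$$
27\sum_{d\le\beta m}\binom md25^d
\le27\cdot250^{\beta m}\sum_{d=0}^m\binom md10^{-d}
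\le27\left(\frac65\right)^m,
$$
provided that $250^\beta\le12/11$. By~\eqref{eq:ratio} with $i=m-2$, each sequence confines $\theta$ to an interval of length at most $32\cdot2^{-m}$. The claim follows.
\end{proof}

\subsection{Roots of parameters with power decay}
For an integer $K\ge2$, let $\mathcal D_K$ be the set of $\alpha\in[1/K,1-1/K]$ such that
$$
|\widehat\nu_\alpha(\xi)|\le K(1+|\xi|)^{-1/K}\qquad\text{for all }\xi\in\R.
$$
Each $\mathcal D_K$ is closed, because $\widehat\nu_\alpha(\xi)$ is continuous in $\alpha$. The union of these sets is the set of parameters with power decay.

\begin{proposition}\label{prop:roots}
For each $K$ there is $k_0(K)$ such that $\alpha^{1/k}\in\G$ for all $\alpha\in\mathcal D_K$ and all integers $k\ge k_0(K)$.
\end{proposition}
\begin{proof}
The measure $\nu_\alpha$ is supported in $[0,K]$. Fix a smooth compactly supported function $\rho$ that equals $1$ on $[0,K]$. For $0\le t\le1$, the Fourier transform of $\rho(x)e^{-tx}$ is $O_K((1+|\zeta|)^{-2})$, and $\int e^{-tx}\,d\nu_\alpha\ge e^{-K}$. Define $\psi_{\alpha,t}$ by~\eqref{eq:product}. Using $1+|\xi|\le(1+|\zeta|)(1+|\xi+\zeta|)$, we get
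$$
|\psi_{\alpha,t}(\xi)|\le C_K\int_\R\frac{d\zeta}{(1+|\zeta|)^2(1+|\xi+\zeta|)^{1/K}}\le C_K(1+|\xi|)^{-1/K}.
$$

Let $\lambda=\alpha^{1/k}$, so that $N\ge k/\log K$. Group the factors with $n\ge k$ in~\eqref{eq:product} by the residue of $n$ modulo $k$. Since $1/K\le\lambda^a\le1$ for $0\le a<k$, there is $D=D(K)\ge1$ such that
$$
|\psi_{\lambda,t}(\xi)|\le\prod_{a=0}^{k-1}|\psi_{\alpha,t\lambda^a}(\xi\lambda^a)|\le(D\xi^{-1/K})^k
$$
for $0\le t\le1$ and $\xi\ge1$. If $\xi\ge D^{2K}$ and $k\ge12K$, this is at most $\xi^{-6}$. If $1\le\xi\le D^{2K}$, then~\eqref{eq:psiS} and Lemma~\ref{lem:S} give $|\psi_{\lambda,t}(\xi)|\le e^{-N/64}\le\xi^{-6}$ once $k$ is large in terms of $K$. Thus, for large $k$, the parameter $\lambda$ is admissible and $N\ge N_0$. Theorem~\ref{thm:criterion} now applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:interval}}\label{sec:proofs}
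\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon$ be small. Every $\lambda\in(1-\varepsilon,1)$ has $\lfloor N\rfloor\ge1/(2\varepsilon)\ge N_0$. By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:measure}, those not in $\G$ lie in a set of measure at most $\sum_{k\ge1/(2\varepsilon)}k^{-ck}$. This sum is at most $\varepsilon^{c'/\varepsilon}$ for an absolute $c'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
The number $\alpha$ lies in some $\mathcal D_K$, so Proposition~\ref{prop:roots} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Statement (d) clearly implies (a) and (b).

Assume (a). By the theorem of Kempton and Persson stated in the introduction, $\nu_\lambda$ is absolutely continuous throughout the interval. Lemma~\ref{lem:BV} then gives (c).

Assume (b), and let $f$ be a unimodal density of $\nu_\lambda$. By symmetry, $f$ is essentially bounded outside every neighbourhood of $b/2$. By~\eqref{eq:self}, we have $f(y)\le2\lambda f(\lambda y)$ almost everywhere, so $f$ is also essentially bounded near $b/2$. A bounded unimodal density has bounded variation. Hence $\widehat\nu_\lambda(\xi)=O_\lambda(1/|\xi|)$, and (c) holds.

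Assume (c). By the Baire category theorem, some $\mathcal D_K$ contains an interval $[\alpha_1,\alpha_2]$ with $\alpha_1<\alpha_2$. Let $\lambda>\alpha_1/\alpha_2$, and let $k$ be the least positive integer with $\lambda^k\le\alpha_2$. Then $\lambda^k\in[\alpha_1,\alpha_2]$. If $\lambda$ is close enough to $1$, then $k\ge k_0(K)$, and Proposition~\ref{prop:roots} gives $\lambda\in\G$. This proves (d).
\end{proof}

\begin{remark}
The smallest $\lambda>1/2$ for which $\nu_\lambda$ is log-concave is Wintner's parameter $2^{-1/2}$. Indeed, a log-concave density is locally Lipschitz on $(0,b)$, and this interval contains $\lambda$ and $1$. By~\eqref{eq:self}, the function $F(z)=2F(\lambda+\lambda z)-F(1+z)$ then has a Lipschitz derivative near $z=0$. It vanishes for $z\le0$, so $F(z)=O_\lambda(z^2)$. On the other hand,~\eqref{eq:self} gives $F(\lambda^n)=2^{-n}F(1)$. Hence $\lambda^2\ge1/2$.
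\end{remark}

\appendix
\section{Piecewise convexity and Fourier decay}
The following lemma is an instance of the bounded variation method of Lasota and Yorke~\cite{LY73} and Rychlik~\cite{Ryc83}, which also underlies~\cite{KP15}. We give a direct proof for our maps.

\begin{lemma}\label{lem:BV}
Let $1/2<\lambda<1$. If $T_\lambda$ is piecewise convex and $\nu_\lambda$ has a density $f$, then $\widehat\nu_\lambda(\xi)=O_\lambda(1/|\xi|)$.
\end{lemma}
\begin{proof}
Let $U:[0,b]\to[0,b/2]$ be the inverse of the first branch of $T_\lambda$. It is strictly increasing and concave, and $U(y)=\lambda y$ on $[0,1]$ by~\eqref{eq:self}. Its right derivative is therefore $U'(y)=\tau((y,b])$ for a positive measure $\tau$ of mass $\lambda$ on $(0,b]$. For a function $g$ on $(0,b)$, put
$$
\widetilde g(y)=g(U(y))+g(b-U(y)),\qquad
Lg=U'\widetilde g=\int\mathbf 1_{(0,a)}\,\widetilde g\,d\tau(a).
$$
A change of variables gives $\|Lg\|_1\le\|g\|_1$. The identity $F=2F\circ U$ and the symmetry of $f$ give $Lf=f$.

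Let $\var$ denote total variation on $(0,b)$. We have $\var\widetilde g\le\var g$, and for $0<a<b$,
$$
\var(\mathbf 1_{(0,a)}\widetilde g)\le\var g+\inf_{[a,b)}|\widetilde g|.
$$
Averaging over $[U(a),b/2)$ shows that the infimum is at most $\|g\|_1/(b/2-U(a))$. It is also at most $2\sup|g|\le2\var g+2\|g\|_1/b$. Choose $a_0<b$ with $\tau((a_0,b))\le(1-\lambda)/4$. We use the first bound for $a\le a_0$ and the second for $a_0<a<b$; no extra term arises for $a=b$. Integration against $\tau$ gives
$$
\var(Lg)\le\frac{1+\lambda}2\var g+C_\lambda\|g\|_1.
$$

Now let $0<\eta<1$, and choose $g$ of bounded variation with $\|g-f\|_1<\eta$. Iterating the last inequality, we have $\var(L^ng)\le C_\lambda$ for large $n$, with a constant independent of $\eta$. Also $\|L^ng-f\|_1<\eta$, and hence $\sup|L^ng|\le C_\lambda$. Integration by parts gives $|\widehat\nu_\lambda(\xi)|\le\eta+C_\lambda/|\xi|$. Letting $\eta\to0$ proves the lemma.
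\end{proof}

\begin{thebibliography}{99}
\bibitem{DFW07} X.-R. Dai, D.-J. Feng and Y. Wang, \emph{Refinable functions with non-integer dilations}, J. Funct. Anal. 250 (2007), 1--20.
\bibitem{Dan54} H. E. Daniels, \emph{Saddlepoint approximations in statistics}, Ann. Math. Statist. 25 (1954), 631--650.
\bibitem{Erd39} P. Erd\H{o}s, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. 61 (1939), 974--976.
\bibitem{Erd40} P. Erd\H{o}s, \emph{On the smoothness properties of a family of Bernoulli convolutions}, Amer. J. Math. 62 (1940), 180--186.
\bibitem{Gar62} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.
\bibitem{Hoc14} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.
\bibitem{Kah71} J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries al\'eatoires}, Bull. Soc. Math. France M\'em. 25 (1971), 119--122.
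\bibitem{KP15} T. Kempton and T. Persson, \emph{Bernoulli convolutions and 1D dynamics}, Nonlinearity 28 (2015), 3921--3934; arXiv:1501.06740.
\bibitem{KK26} S. Kittle and C. Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.
\bibitem{LY73} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.
\bibitem{OR85} A. M. Odlyzko and L. B. Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. 13 (1985), 299--306.
\bibitem{Ope26} OpenAI, \emph{Arithmetic classification and non-Pisot singularity for Bernoulli convolutions}, preprint (2026), github.com/openai/math.
\bibitem{PSS00} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in Fractal Geometry and Stochastics II, Progr. Probab. 46, Birkh\"auser, 2000, 39--65.
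\bibitem{Ryc83} M. Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. 76 (1983), 69--80.
\bibitem{Shm14} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. 24 (2014), 946--958.
\bibitem{Sol95} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. 142 (1995), 611--625.
\bibitem{Var19} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. 32 (2019), 351--397.
\bibitem{Win35} A. Wintner, \emph{On convergent Poisson convolutions}, Amer. J. Math. 57 (1935), 827--838.
\end{thebibliography}
\end{document}
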